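\documentclass[twoside,12pt,leqno]{amsproc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\TW}{\mathsf{TW}}
\newcommand{\AS}{\mathsf{AS}}

\begin{document}

\title[Compatible quasiprimitive groups]
{Compatible quasiprimitive groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

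\begin{abstract}
In a finite vertex-transitive digraph, the stabiliser of a vertex induces a
group $L_-$ on its in-neighbours and a group $L_+$ on its out-neighbours.
Giudici, Glasby, Li and Verret proved that, if these groups are quasiprimitive
and not isomorphic, then one is a quotient of the other and their types are
$(\HS,\AS)$ or $(\HC,\TW)$. We give a short proof that uses only textbook group
theory and the Schreier conjecture. In particular, the affine case, which
previously rested on Aschbacher's theorem and the classification of finite
simple groups, is settled by counting subnormal subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All groups and digraphs in this paper are finite. Let $G$ be a
vertex-transitive group of automorphisms of a digraph $\Gamma$, and let $v$ be
a vertex. Write $\Gamma^-(v)$ for the set of vertices that send an arc to $v$,
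and $\Gamma^+(v)$ for the set of those that receive an arc from $v$. The
permutation groups $L_-$ and $L_+$ that the stabiliser $G_v$ induces on these
two sets are the \emph{in-local} and \emph{out-local actions} of $(\Gamma,G)$.
Two permutation groups that arise together in this way are \emph{compatible}.

Compatible groups can be non-isomorphic, but they are not unrelated. By a lemma
of Sims (see~\cite[Lemma~4.1]{Quirin}), if they are transitive and nontrivial,
then they share a nontrivial quotient. Ding and Verret~\cite{DV} recently found
further restrictions for regular groups. Our concern is with
\emph{quasiprimitive} groups, those in which all nontrivial normal subgroups
are transitive. For these, Knapp~\cite[Theorem~3.3]{Knapp} showed that one
member of a compatible pair is a quotient of the other. Giudici, Glasby, Li and
Verret sharpened this as follows. (The types are defined in
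Section~\ref{sec:types}.)

\begin{theorem}[{\cite[Theorem~1.2]{GGLV}}]\label{theo:main}
Let $L_-$ and $L_+$ be compatible quasiprimitive groups that are not isomorphic
as abstract groups. Then, up to exchanging the two groups, $L_+$ is isomorphic
to a proper quotient of $L_-$, and the type of $(L_-,L_+)$ is $(\HS,\AS)$ or
$(\HC,\TW)$.
\end{theorem}

The only earlier proof that we know of is the one in~\cite{GGLV}. It starts
from Knapp's theorem and then runs through the eight types of quasiprimitive
groups to find which can have a proper quasiprimitive quotient of the same
degree~\cite[Theorem~1.3]{GGLV}. Two surplus pairs of types are excluded
afterwards. Besides the Schreier conjecture, it uses two deep results. The
first is a bound on $|\Out(T)|$, for $T$ simple, taken from~\cite{GMP}. The
second says that an irreducible subgroup of $\GL(d,p)$ has fewer than $d$
composition factors of order~$p$. This was proved for the purpose in a separate
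paper~\cite{CompFactors}, using Aschbacher's theorem, the classification of
finite simple groups and the representation theory of groups of Lie type.

The proof given here uses neither of these two results, nor the analysis of the
eight types, and it includes a proof of Knapp's theorem. It does not pass
through~\cite[Theorem~1.3]{GGLV}, which we do not reprove. Its one deep
ingredient is the Schreier conjecture, a consequence of the classification:
\emph{$\Out(T)$ is soluble for every nonabelian simple group $T$}.

The saving comes from making better use of the isomorphism between the
stabilisers of an arc entering $v$ and an arc leaving $v$.
In~\cite[Section~6]{GGLV}, it serves to equate their composition factors. We
also use it to compare their subnormal subgroups (Lemma~\ref{lem:subnormal}),
and this disposes of abelian socles in a few lines. All nonabelian socles are
then handled by a single count.

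\section{Witnesses for compatible groups}\label{sec:witness}

We begin by removing the digraph, as in~\cite[Theorem~3.1]{GGLV}. The
terminology is adapted from~\cite{DV}.

\begin{definition}
Let $L_-$ and $L_+$ be permutation groups on $\Omega_-$ and $\Omega_+$. A
\emph{witness} for $(L_-,L_+)$ is a group $H$ acting transitively on each of
$\Omega_-$ and $\Omega_+$, inducing $L_-$ and $L_+$, such that the
point-stabilisers $H_-$ and $H_+$ of the two actions are isomorphic. We denote
the kernels of the two actions by $K_-$ and~$K_+$.
\end{definition}

The next lemma is essentially Knapp's theorem. We prove it by the descent that
is used for Sims' lemma in~\cite[Lemma~4.2]{DV}.

\begin{lemma}\label{lem:nested}
Two non-isomorphic compatible quasiprimitive groups $L_-$ and $L_+$ have a
witness in which $K_-<K_+$ or $K_+<K_-$.
\end{lemma}

\begin{proof}
Let $L_-$ and $L_+$ be the local actions of $(\Gamma,G)$ at $v$. At least one
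of them is nontrivial and hence transitive, so $G$ is transitive on arcs. Thus
$G_v$ is transitive on both $\Gamma^-(v)$ and $\Gamma^+(v)$. The
point-stabilisers in these actions are arc-stabilisers, which are conjugate in
$G$. Therefore $G_v$ is a witness.

Now let $H$ be a witness of least order. Since $L_-\not\cong L_+$, we have
$K_-\ne K_+$. Suppose that neither kernel contains the other. By
quasiprimitivity, the kernel of each action is transitive in the other action,
so
\[
  H=H_-K_+=H_+K_-.
\]
Hence $H_-$ induces all of $L_+$ on $\Omega_+$, and $H_+$ induces all of $L_-$
on $\Omega_-$, in both cases with point-stabiliser $H_-\cap H_+$. If we let
$H_-$ act on $\Omega_-$ through an isomorphism $H_-\to H_+$, then $H_-$ becomes
a witness. But $H_-<H$, as $K_+$ acts nontrivially on $\Omega_-$. This
contradicts the choice of $H$.
\end{proof}

\section{Preliminaries to the proof}\label{sec:prelim}

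Our first lemma replaces the result of~\cite{CompFactors}. The nearest earlier
arguments that we know of are in~\cite[Lemmas~3.4 and~5.3]{DV}, where the
radicals and the nonabelian simple subnormal subgroups of two isomorphic normal
subgroups are compared. We count instead subnormal subgroups with a unique
maximal normal subgroup, whose study goes back to Wielandt~\cite{Wielandt}.

\begin{lemma}\label{lem:subnormal}
Let $X$ and $Y$ be isomorphic subgroups of a group, and let $K$ be a proper
normal subgroup of each of them. Then some simple subnormal subgroup of $X/K$
is isomorphic to a subnormal subgroup of $Y/K$.
\end{lemma}

\begin{proof}
Among the subgroups that are subnormal in $X$ or in $Y$ and are not contained
in $K$, choose $U$ of least order. By symmetry, we may take $U$ subnormal in
$X$. Since $X\cong Y$, the two groups have equally many subnormal subgroups
isomorphic to~$U$. Those contained in $K$ are the same for $X$ as for $Y$,
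namely the ones subnormal in $K$. Hence $Y$ also has a subnormal subgroup
$V\cong U$ that is not contained in~$K$.

By minimality, all proper normal subgroups of $U$ and of $V$ lie in $K$. So
$U\cap K$ and $V\cap K$ are the unique maximal normal subgroups of $U$ and $V$,
respectively. It follows that $UK/K$ and $VK/K$ are isomorphic simple groups.
\end{proof}

For a nonabelian simple group $T$, let $c_T(X)$ be the number of factors
isomorphic to $T$ in a composition series of $X$. For subdirect products, the
next lemma is a consequence of Scott's well-known lemma on diagonal subgroups,
and the commutator argument is familiar from that setting.

\begin{lemma}\label{lem:half}
Let $T_1,\dots,T_k$ be copies of a nonabelian simple group $T$. If
$D\le T_1\times\cdots\times T_k$ contains none of the $T_i$, then
$c_T(D)\le k/2$.
\end{lemma}

\begin{proof}
Let $\pi_i$ be the projection onto $T_i$, and put
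\[
  P_i=D\cap(T_1\times\cdots\times T_i),\qquad
  Q_i=D\cap(T_i\times\cdots\times T_k).
\]
These subgroups give two normal series of $D$, with factors $\pi_i(P_i)$ and
$\pi_i(Q_i)$, respectively. A proper subgroup of $T$ has no composition factor
$T$, so each of the sets
\[
  \{i:\pi_i(P_i)=T_i\}\qquad\text{and}\qquad\{i:\pi_i(Q_i)=T_i\}
\]
has size $c_T(D)$. If $i$ were in both, then $[P_i,Q_i]$, which lies in
$P_i\cap Q_i=D\cap T_i$, would project onto $[T_i,T_i]=T_i$, giving $T_i\le D$.
The two sets are therefore disjoint.
\end{proof}

\subsection{Quasiprimitive groups}\label{sec:types}
We need only the basic facts about socles, and the names of some of Praeger's
types~\cite{P}. Let $L$ be a nontrivial quasiprimitive group with socle $M$.
The centraliser of a transitive group is
semiregular~\cite[Theorem~4.2A]{DM}. So if two minimal normal subgroups of $L$,
equal or not, centralise each other, then each is regular and is the full
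centraliser of the other. They are then isomorphic, being the left and right
regular representations of one group. As distinct minimal normal subgroups
always centralise each other, there are three possibilities.

\begin{enumerate}[{\rm (a)}]
\item $M$ is minimal normal, elementary abelian and regular, and $C_L(M)=M$.
This is type $\HA$.
\item $M$ is minimal normal and nonabelian. This includes type $\AS$, where $M$
is simple, and type $\TW$, where $M$ is regular and not simple.
\item $L$ has exactly two minimal normal subgroups $M_1$ and $M_2$. They are
isomorphic, nonabelian and regular, and $C_L(M_2)=M_1$. The type is $\HS$ if
they are simple, and $\HC$ otherwise.
\end{enumerate}

In (b) and (c), we have $M\cong T^k$ with $T$ nonabelian simple. The normal
subgroup $C_L(M)$ meets the socle trivially, so it is trivial, and $L/M$ embeds
in $\Out(M)\cong\Out(T)\wr\Sym(k)$.

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

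By Lemma~\ref{lem:nested}, after exchanging $L_-$ and $L_+$ if necessary, there
is a witness $H$ with $K_-<K_+$. Since $|H_-|=|H_+|$, the groups $L_-$ and
$L_+$ have the same degree. Put
\[
  L=H/K_-,\qquad A=H_-/K_-,\qquad B=H_+/K_-,\qquad N=K_+/K_-,
\]
and identify $L$ with $L_-$. Then $A$ is a point-stabiliser of $L$, we have
$1<N\le B$, and $L_+\cong L/N$ is a proper quotient of $L$. Let $M$ be the
socle of $L$. It is transitive, so $L=MA$. We first show that $M\le B$ is
impossible.

\subsection{$M\le B$ and $M$ is abelian}
Here $M$ is a regular minimal normal $p$-subgroup of $L$ for some prime $p$,
and $C_L(M)=M$. As $|A|=|B|>1$, we may apply Lemma~\ref{lem:subnormal} to
$H_-$, $H_+$ and $K_-$. This gives isomorphic simple groups $R$ and $S$,
subnormal in $A$ and $B$, respectively.

Let $P=O_p(A)$. The subgroup $C_M(P)$ is nontrivial, since $P$ and $M$ are
$p$-groups, and it is normal in $MA=L$. It therefore equals $M$, and
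$P\le A\cap C_L(M)=A\cap M=1$. Thus $A$ has no nontrivial subnormal
$p$-subgroup, so $R$ and $S$ are not $p$-groups.

As $S$ is simple, it follows that $S\cap M=1$ and $S=O^p(S)$. Now $SM\le B$, so
$S$ is a subnormal subgroup of $SM$ of $p$-power index. Hence
$S=O^p(S)=O^p(SM)$ is normal in $SM$, and $[S,M]\le S\cap M=1$. This gives
$S\le C_L(M)=M$, a contradiction.

\subsection{$M\le B$ and $M$ is nonabelian}
Write $M\cong T^k$ with $T$ nonabelian simple. The point-stabiliser $A\cap M$
of the transitive group $M$ contains no nontrivial normal subgroup of $M$. By
Lemma~\ref{lem:half}, $c_T(A\cap M)\le k/2$.

Next, $A/(A\cap M)\cong L/M$ embeds in $\Out(T)\wr\Sym(k)$. Since $\Out(T)$ is
soluble, $|T|^{c_T(L/M)}$ divides $k!$. Choosing an odd prime $q$ that divides
$|T|$ and comparing powers of $q$, as in~\cite[Lemmas~4.2 and~4.4]{GGLV}, we
get
\[
  c_T(L/M)\le\sum_{i\ge1}\left\lfloor\frac{k}{q^i}\right\rfloor
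  <\frac{k}{q-1}\le\frac k2.
\]
Adding the two bounds yields $c_T(A)<k$. On the other hand, $H_-\cong H_+$ and
$M$ is normal in $B$, so
\[
  c_T(A)=c_T(H_-)-c_T(K_-)=c_T(H_+)-c_T(K_-)=c_T(B)\ge k,
\]
a contradiction.

\subsection{$M\not\le B$}
We finish as in~\cite[Section~5.3.3]{GGLV}. Since $1<N\le B$, there are minimal
normal subgroups $M_1$ and $M_2$ of $L$ with $M_1\le N$ and $M_2\not\le N$. We
are thus in case~(c) of Section~\ref{sec:types}. From $N\cap M_2=1$ we obtain
$N\le C_L(M_2)=M_1$, so $N=M_1=C_L(M_2)$.

It follows that $L_+$ is isomorphic to the group of automorphisms that $L$
induces on $M_2$. In this group, $\Inn(M_2)\cong M_2$ is a minimal normal
subgroup with trivial centraliser, and hence is the socle. The socle of $L_+$
is transitive, and its order $|M_2|$ is the common degree of $L_-$ and $L_+$,
so it is regular. Therefore $(L_-,L_+)$ has type $(\HS,\AS)$ if $M_2$ is
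simple, and type $(\HC,\TW)$ otherwise.\qed

\section{Examples and a remark}\label{sec:examples}

This section plays no part in the proof. It uses the fact that two groups with
a witness are compatible~\cite[Theorem~3.1]{GGLV}. Both exceptional pairs of
types are shown to occur in~\cite[Example~7.1]{GGLV}. In fact, every pair of
the form reached at the end of Section~\ref{sec:proof} is compatible.

\begin{example}
Let $L$ have type $\HS$ or $\HC$, with minimal normal subgroups $M_1$ and
$M_2$, and let $L_+\cong L/M_1$ be quasiprimitive of the same degree as $L$. In
each of the two resulting actions of $L$, the subgroup $M_2$ is transitive on
$|M_2|$ points. Both point-stabilisers are thus complements to $M_2$, and so
are isomorphic to $L/M_2$. Hence $L$ is a witness for $(L,L_+)$.
\end{example}

\begin{remark}
Some information about automorphisms of simple groups is unavoidable. Suppose
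that $T$ is nonabelian simple and that $\Aut(T)$ has a subgroup $S\cong T$
other than $\Inn(T)$. Then $\Inn(T)\rtimes S$, acting on the cosets of $S$ and
on the cosets of $\Inn(T)$, is a witness for two non-isomorphic quasiprimitive
groups of type $\AS$. So Theorem~\ref{theo:main} implies that no such $S$
exists, which is a weak form of the Schreier conjecture.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DV}
Z.~Ding and G.~Verret,
\emph{Some necessary conditions for compatibility of groups},
arXiv:2501.08529 (2025).

\bibitem{DM}
J.~D.~Dixon and B.~Mortimer,
\emph{Permutation groups},
Graduate Texts in Mathematics 163, Springer, New York, 1996.

\bibitem{CompFactors}
M.~Giudici, S.~P.~Glasby, C.~H.~Li and G.~Verret,
\emph{The number of composition factors of order $p$ in completely reducible
groups of characteristic $p$},
J. Algebra \textbf{490} (2017), 241--255; arXiv:1602.07829.

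\bibitem{GGLV}
M.~Giudici, S.~P.~Glasby, C.~H.~Li and G.~Verret,
\emph{Arc-transitive digraphs with quasiprimitive local actions},
J. Pure Appl. Algebra \textbf{223} (2019), 1217--1226.
Numbering as in arXiv:1610.06222.

\bibitem{GMP}
R.~M.~Guralnick, A.~Mar\'oti and L.~Pyber,
\emph{Normalizers of primitive permutation groups},
Adv. Math. \textbf{310} (2017), 1017--1063.

\bibitem{Knapp}
W.~Knapp,
\emph{On the point stabilizer in a primitive permutation group},
Math. Z. \textbf{133} (1973), 137--168.

\bibitem{P}
C.~E.~Praeger,
\emph{Finite quasiprimitive graphs},
Surveys in combinatorics, 1997, London Math. Soc. Lecture Note Ser. 241,
Cambridge Univ. Press, 1997, 65--85.

\bibitem{Quirin}
W.~L.~Quirin,
\emph{Primitive permutation groups with small orbitals},
Math. Z. \textbf{122} (1971), 267--274.

\bibitem{Wielandt}
H.~Wielandt,
\emph{Eine Verallgemeinerung der invarianten Untergruppen},
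Math. Z. \textbf{45} (1939), 209--244.

\end{thebibliography}

\end{document}
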